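\documentclass[a4paper,12pt]{amsart}

\title{The separation gap for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sep}{sep}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Hume and Mackay showed that the separation profile of a finitely presented group is either bounded or at least logarithmic. We prove the logarithmic lower bound for every finitely generated group which is not a direct limit of virtually free groups. In particular, the gap holds for all finitely generated groups with a bound on the orders of their finite subgroups. We then show that without such a hypothesis it fails completely: if $\rho$ is unbounded and non-decreasing, and $\rho(n)/n^\alpha$ is non-increasing for some $\alpha<1$, then $\rho$ is the separation profile of a one-ended finitely generated group.
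\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every finite subgraph of a Cayley graph of a virtually free group can be cut in half by deleting boundedly many vertices. How close can any other group come to this behaviour?

In this paper we show that a logarithmic number of vertices is needed unless the group is a limit of virtually free groups with larger and larger finite subgroups, and that among such limits the number needed can be prescribed almost at will. The relevant invariant is due to Benjamini, Schramm and Tim\'ar~\cite{BST}.

\begin{definition}
For a finite graph $\Gamma$ with $\abs{\Gamma}$ vertices, let $\cut(\Gamma)$ be the least number of vertices whose deletion leaves only components with at most $\abs{\Gamma}/2$ vertices. The \textbf{separation profile} of a graph $X$ is
\[
\sep_X(n)=\max\{\cut(\Gamma)\mid \Gamma\subset X,\ \abs{\Gamma}\leq n\}.
\]
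\end{definition}

We write $f\lesssim g$ if $f(n)\leq Cg(Cn+C)+C$ for some $C$ and all $n$, and $f\simeq g$ if also $g\lesssim f$. Up to $\simeq$, all Cayley graphs of a finitely generated group $G$ have the same profile $\sep_G$, and $\sep_H\lesssim\sep_G$ whenever $H\leq G$ is finitely generated~\cite{BST}.

Hume and Mackay~\cite{HM} proved that $\sep_G$ is bounded exactly when $G$ is virtually free, and that all other \emph{finitely presented} groups satisfy $\sep_G(n)\gtrsim\log n$. The hyperbolic case goes back to~\cite{BST}, and much more is now known about hyperbolic groups with small separation~\cite{LLC,HM2,BGT}. Our first result removes finite presentability from this gap theorem.

Call $G$ a \textbf{limit of virtually free groups} if it is the direct limit of a sequence of epimorphisms $V_1\to V_2\to\cdots$ between finitely generated virtually free groups, where the finite subgroups of each $V_i$ inject into $G$.

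\begin{theorem}\label{thm:gap}
If a finitely generated group $G$ is not a limit of virtually free groups, then $\sep_G(n)\gtrsim\log n$.
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $G$ be a finitely generated group which has a bound on the orders of its finite subgroups, or is of type $FP_2$, or has property~(T). Then either $G$ is virtually free or $\sep_G(n)\gtrsim\log n$.
\end{corollary}

The first case covers every finitely generated group which is torsion-free, or linear in characteristic zero, or a subgroup of a hyperbolic group. The second contains the dichotomy of Hume and Mackay.

The argument of~\cite{HM} shows that balls are hard to cut, with a constant depending on the length of the longest relator. In Section~\ref{sec:gap} we use a different subgraph, assembled from one cycle for each way of beginning a small cut. Its size is controlled by an entropy estimate in which relators of all lengths are allowed.

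Can the hypothesis of Theorem~\ref{thm:gap} be dropped? Hume and Mackay found limits of virtually free groups whose profiles are unbounded but arbitrarily small along a sparse sequence of scales. This leaves open whether an unbounded profile can be $o(\log n)$, and more generally which functions occur, a question raised in~\cite{BST}. Our second result determines the profile at every scale.

\begin{theorem}\label{thm:prescribed}
Let $\rho:[1,\infty)\to[1,\infty)$ be unbounded and non-decreasing, and suppose that $\rho(x)/x^\alpha$ is non-increasing for some $\alpha\in(0,1)$. Then there is a one-ended finitely generated group $G$, which is a limit of virtually free groups, with
\[
\sep_G(n)\simeq\rho(n).
\]
\end{theorem}

For example, $\log\log n$, $(\log n)^\beta$ for every $\beta>0$, and $n^\alpha$ for every $\alpha\in(0,1)$ are separation profiles of groups. Hume, Mackay and Tessera~\cite{HMT} had realised a dense set of exponents $\alpha$. The closest earlier result on prescribing profiles is that of Le Coz~\cite{LC}, which concerns functions between $n/\log n$ and $n$ and gives lower bounds along a subsequence.

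\begin{corollary}\label{cor:slow}
For every unbounded non-decreasing $f:\N\to[1,\infty)$ there is a one-ended finitely generated group $G$ with $1\not\simeq\sep_G\lesssim f$.
\end{corollary}

To our knowledge these are the first groups whose separation is unbounded and $o(\log n)$. By Corollary~\ref{cor:gap}, any such group must have arbitrarily large finite subgroups. The same profiles are also realised by inaccessible groups (Remark~\ref{rem:inaccessible}), about which Hume and Mackay ask in~\cite{HM}.

The groups are limits of folding sequences, the method behind Dunwoody's inaccessible groups~\cite{Dun93,Dun98}. In Section~\ref{sec:folds} we estimate the effect of one fold on separation, and in Section~\ref{sec:prescribed} we choose a sequence of folds for which this estimate is sharp.

Two matters from~\cite{HM} are not settled here. For finitely presented groups, the lower bound there is the inverse growth function, which improves on $\log n$ when the growth is subexponential; we extend only the logarithmic bound. Also, we do not decide whether a finitely presented group with separation $o(n^{1/2})$ is hyperbolic, although Theorem~\ref{thm:prescribed} shows that a finitely generated one need not be.

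\section{A gap without finite presentations}\label{sec:gap}

Let $G$ be an infinite group with finite symmetric generating set $S$ and Cayley graph $X$. For $\ell\geq3$, let $G^{(\ell)}$ be the group generated by $S$ subject to all relations of $G$ of length at most $\ell$. Thus $G$ is the direct limit of the groups $G^{(\ell)}$.

For $U\subset VX$, let $\delta U$ be the set of edges with exactly one endpoint in $U$. A finite set of edges is an \textbf{$\ell$-cocycle} if every closed path of length at most $\ell$ traverses it an even number of times. It is \textbf{trivial} if it equals $\delta U$ for some finite $U$. Both classes are closed under symmetric difference, and a trivial set is an $\ell$-cocycle for all $\ell$. Let $m(\ell)\in[1,\infty]$ be the least size of a non-trivial $\ell$-cocycle. This is a non-decreasing function of $\ell$.

\begin{varthm}[Theorem~\ref{thm:gap}.]
If a finitely generated group $G$ is not a limit of virtually free groups, then $\sep_G(n)\gtrsim\log n$.
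\end{varthm}

As separation is monotone under passing to subgroups, the theorem follows at once from the next three propositions.

\begin{proposition}\label{prop:entropy}
If $\sum_{j\geq0}1/m(2^j)<\infty$, then $\sep_G(n)\gtrsim\log n$.
\end{proposition}

\begin{proposition}\label{prop:sum}
If $G^{(\ell)}$ is one-ended for all sufficiently large $\ell$, then $\sum_{j\geq0}1/m(2^j)<\infty$.
\end{proposition}

\begin{proposition}\label{prop:tracks}
A finitely generated group which is not a limit of virtually free groups has an infinite subgroup $H$, with a finite generating set, such that $H^{(\ell)}$ is one-ended for all sufficiently large $\ell$.
\end{proposition}

We use the following known results.
\begin{itemize}
\item If $G$ is not virtually cyclic, then it has at least quadratic growth~\cite{WD}. So by~\cite{CSC} there is an integer $c\geq1$ with
\begin{equation}\label{eq:iso}
\abs{U}\leq c\abs{\delta U}^2\quad\text{for all finite }U\subset VX.
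\end{equation}
\item A finite subgraph $\Gamma\subset X$ has treewidth at most $15\sep_X(\abs{\Gamma})$. This is a theorem of Dvo\v{r}\'ak and Norin~\cite{DN}; see~\cite{Hume} for this formulation. Taking a central bag of a tree decomposition, for any $W\subset V\Gamma$ we can therefore delete at most $15\sep_X(\abs{\Gamma})+1$ vertices so that each remaining component contains at most half of $W$.
\item A finitely generated group with more than one end acts on a tree with one orbit of edges, finite edge stabilisers, no inversions and no global fixed point (Stallings~\cite{Sta}).
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $\sigma$ be the value of the sum. Since $m(\ell)\to\infty$, a finite set which is an $\ell$-cocycle for all $\ell$ is trivial. In particular $G$ is one-ended, so \eqref{eq:iso} holds. For every non-trivial finite set of edges $F$, choose a shortest closed path $\gamma(F)$ which traverses $F$ an odd number of times.

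Fix $k\geq1$ and a simple path $W$ with $5ck^2$ vertices. Given distinct edges $e_1,\ldots,e_t$ with $1\leq t\leq k$, put $F_i=\{e_1,\ldots,e_i\}$. Call the sequence \emph{admissible} if no non-empty subset of $F_t$ is trivial, $e_1$ lies on $W$, and $e_{i+1}$ lies on $\gamma(F_i)$ for all $i<t$. Let $\Gamma$ be the union of $W$ and the paths $\gamma(F_t)$, over all admissible sequences.

We first bound the size of $\Gamma$. For an admissible sequence, let $\ell_i$ be the length of $\gamma(F_i)$. Fix $j\geq0$, and let $i_1<\cdots<i_p$ be the indices with $\ell_i>2^j$. The corresponding sets $F_i$ are $2^j$-cocycles. Hence
\[
F_{i_1},\quad F_{i_2}\setminus F_{i_1},\quad\ldots,\quad F_{i_p}\setminus F_{i_{p-1}}
\]
are disjoint $2^j$-cocycles, and they are non-trivial by admissibility. So $p\leq k/m(2^j)$. Summing over $j$ gives $\sum_i\lceil\log_2\ell_i\rceil\leq\sigma k$, and so
\begin{equation}\label{eq:product}
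\ell_1\ell_2\cdots\ell_t\leq2^{\sigma k}.
\end{equation}
Give the sequence the weight $(\ell_1\cdots\ell_{t-1})^{-1}$. It has at most $\ell_t$ admissible extensions by one edge, so by induction the admissible sequences of any given length have total weight at most $\abs{W}$. By \eqref{eq:product}, $\ell_t$ is at most $2^{\sigma k}$ times the weight. Therefore
\begin{equation}\label{eq:size}
\abs{\Gamma}\leq5ck^2(1+k2^{\sigma k}).
\end{equation}

For $A\subset V\Gamma$, write $\delta_\Gamma A$ for the set of edges of $\Gamma$ in $\delta A$.

\textbf{Claim:} If $\abs{\delta_\Gamma A}\leq k$, then $\min\{\abs{W\cap A},\abs{W\setminus A}\}\leq c\abs{\delta_\Gamma A}^2$.

Take a counterexample with $F=\delta_\Gamma A$ as small as possible. Suppose that $F$ contains a non-empty set $\delta U$ with $U$ finite. Then $A'=A\mathbin{\triangle}(U\cap V\Gamma)$ has $\delta_\Gamma A'=F\setminus\delta U$, and by \eqref{eq:iso}
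\[
\min\{\abs{W\cap A'},\abs{W\setminus A'}\}>c\abs{F}^2-c\abs{\delta U}^2\geq c\abs{\delta_\Gamma A'}^2,
\]
contrary to minimality. So no non-empty subset of $F$ is trivial.

As $W$ meets both $A$ and its complement, it contains an edge $e_1\in F$. Suppose $e_1,\ldots,e_t$ is an admissible sequence in $F$. The closed path $\gamma(F_t)$ lies in $\Gamma$, so it traverses $F$ an even number of times. It traverses $F_t$ an odd number of times, so it contains an edge $e_{t+1}\in F\setminus F_t$. Continuing, we find $k+1$ edges in $F$. This contradiction proves the claim.

Now suppose that $\abs{S}(15\sep_X(\abs{\Gamma})+1)\leq k$. Then we can delete at most $k/\abs{S}$ vertices of $\Gamma$ so that no component contains more than half of $W$. Some union $A$ of components contains between a quarter and three quarters of $W$, and $\abs{\delta_\Gamma A}\leq k$. Since $\abs{W}/4>ck^2$, this contradicts the claim. Thus $15\sep_X(\abs{\Gamma})+1>k/\abs{S}$. As $k$ was arbitrary, \eqref{eq:size} gives $\sep_X(n)\gtrsim\log n$.
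\end{proof}

In the next proof we divide a cut into coarsely connected pieces, as in~\cite{HM}, but we do so at a whole sequence of scales.

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Let $\ell_0\geq16$ be a power of two such that $G^{(\ell)}$ is one-ended for all $\ell\geq\ell_0$. We first show that for such $\ell$, every $\ell$-cocycle $F$ lying in a ball of radius $\ell/10$ is trivial.

Let $\pi:\widetilde X\to X$ be the covering by the Cayley graph of $G^{(\ell)}$. Closed paths of length at most $\ell$ lift to closed paths. So the ball lifts isomorphically, and distinct lifts of it are more than $\ell/2$ apart. Let $\widetilde F$ be the copy of $F$ in one of them. A closed path of length at most $\ell$ meets at most one lift, so $\widetilde F$ is an $\ell$-cocycle. Such paths normally generate $\pi_1\widetilde X$, so $\widetilde F=\delta\widetilde U$ for some set $\widetilde U$. Since $\widetilde X$ is one-ended, we may take $\widetilde U$ finite. Then $F=\delta U$, where $U$ is the set of vertices with an odd number of preimages in $\widetilde U$.

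Set $\ell_{t+1}=2^{t+4}\ell_t$. We prove by induction that $m(\ell_t)\geq2^t$, the case $t=0$ being clear. Suppose that a smallest non-trivial $\ell_{t+1}$-cocycle $F$ has fewer than $2^{t+1}$ edges. Consider the equivalence relation on $F$ generated by lying on a common closed path of length at most $\ell_t$. Each class is an $\ell_t$-cocycle. No class is trivial, since removing it would leave a smaller non-trivial $\ell_{t+1}$-cocycle. So each class has at least $2^t$ edges, and there is only one class. But then $F$ has diameter at most $2^t\ell_t\leq\ell_{t+1}/10$, so it is trivial, a contradiction. Finally,
\[
\sum_{j\geq0}\frac1{m(2^j)}\leq\log_2\ell_0+\sum_{t\geq0}\frac{t+4}{2^t}<\infty.\qedhere
\]
\end{proof}

Proposition~\ref{prop:tracks} is a relative of Scott's lemma on finitely presented covers of freely indecomposable groups~\cite{Sco} and of Delzant's version of it~\cite{Swa}. We prove it with Dunwoody's tracks~\cite{Dun85}.

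A \emph{track} in a finite simplicial $2$-complex $K$ is a connected subset which avoids the vertices, meets each edge in a finite set, and meets each closed triangle in finitely many disjoint straight segments joining distinct sides. Two disjoint tracks are \emph{parallel} if they bound a product band containing no vertex. Any track inside such a band is parallel to its boundary tracks. By \cite[Theorem 2.2]{Dun85}, the size of a family of disjoint, pairwise non-parallel tracks is bounded in terms of $K$.

\begin{proof}[Proof of Proposition~\ref{prop:tracks}]
Suppose that $G$ has no such subgroup. We show that every epimorphism $\varphi:P\to G$ with $P$ finitely presented factors as $P\twoheadrightarrow V\to G$, where $V$ is virtually free and its finite subgroups inject into $G$. This suffices: obtain $V_1$ from a free group $P$, and $V_{i+1}$ from the quotient of $V_i$ by the relations of $G$ of length at most $i$.

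Write $P=\pi_1K$ for a finite simplicial $2$-complex $K$. Let $\mathcal T$ be a maximal family of disjoint, pairwise non-parallel, two-sided tracks whose fundamental groups have finite image in $G$. Cutting along $\mathcal T$ expresses $K$ as a graph of spaces. Replace the fundamental group of each vertex space and edge space by its image in $G$. We get a graph of groups, and $\varphi$ factors through an epimorphism onto its fundamental group. So it is enough to show that these images are all finite.

Suppose that $Z$ is a vertex space and that the image $H$ of $\pi_1Z$ is infinite. Since $\pi_1Z$ is finitely presented, the map $\pi_1Z\to H$ lifts to compatible epimorphisms $\pi_1Z\to H^{(\ell)}$ for large $\ell$. For each boundary track $t$ of $Z$, the kernel of $\pi_1t\to H$ has finite index, so is finitely generated. Hence $\pi_1t$ has finite image in $H^{(\ell)}$ for large $\ell$. By assumption we can choose such an $\ell$ for which $H^{(\ell)}$ has more than one end. Stallings' theorem now gives an action of $\pi_1Z$ on a tree $T$ without inversions or global fixed points. Its edge stabilisers have finite image in $G$, and the group of each boundary track fixes a vertex.

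Define an equivariant map from the universal cover of $Z$ to $T$ as follows. Send each component of the preimage of a boundary track, and each lift of a vertex of $K$, to a vertex of $T$. Send the pieces of edges of $K$ linearly to geodesics. A $2$-cell of $Z$ is a convex piece of a triangle, so its boundary maps to a geodesic triangle, possibly degenerate, whose sides come from distinct edges of $K$. Thus the midpoint of an edge of $T$ has either no preimage in this boundary or two, lying on distinct edges of $K$. Join each such pair by a straight segment. The segments are disjoint, and we extend the map over the cell so that they are the preimages of the midpoints.

The preimages of midpoints project to finitely many disjoint two-sided tracks in $Z$. These are disjoint from $\mathcal T$ and their groups have finite image in $G$. By maximality each is parallel to a member of $\mathcal T$. The band between them contains no other member of $\mathcal T$, so it is a collar of a boundary track of $Z$. Collars of the same boundary track are nested. Collars of different boundary tracks are disjoint, as otherwise $Z$ would be a band and $H$ would be finite. Removing the collars therefore leaves a connected subspace which carries $\pi_1Z$ and misses the new tracks. Its preimage in the universal cover is connected and invariant, and its image in $T$ contains no midpoint. So $\pi_1Z$ fixes a vertex of $T$, a contradiction.
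\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By Theorem~\ref{thm:gap} we may assume that $G$ is a limit of virtually free groups $V_i$. We must show that $G$ is virtually free.

Suppose that finite subgroups of $G$ have order at most $N$. The same then holds in $V_i$, so $V_i$ acts on a set of size $N!$ with all finite subgroups acting freely~\cite[\S II.2.6]{Ser}. A point stabiliser $F_i$ is free, of index at most $N!$. Passing to a subsequence, all the $F_i$ have the same preimage in $V_1$. Then $V_i\to V_{i+1}$ restricts to an epimorphism $F_i\to F_{i+1}$ with the same kernel. The ranks are eventually constant and free groups of finite rank are Hopfian, so $G=V_i$ for large $i$.

If $G$ is of type $FP_2$, then its relation module is finitely generated, so $G=P/N$ with $P$ finitely presented and $N$ perfect. For large $i$ the map $P\to G$ lifts to an epimorphism $P\to V_i$. The kernel of $V_i\to G$ is then perfect. It is also torsion-free, hence free, so it is trivial.

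If $G$ has property (T), then it is a quotient of a finitely presented group with property (T), by Shalom~\cite{Sha}. This group surjects onto some $V_i$, so $V_i$ and $G$ are finite.
\end{proof}

\section{Folds and separation}\label{sec:folds}

In this section we show that if a fold creates only long cycles, then any finite subgraph of the new Cayley graph lifts to the old one after a small proportion of its vertices is deleted.

Fix finite groups $A$ and $B$. A \textbf{chain} is a group with a decomposition
\[
G=V_0*_{E_1}V_1*_{E_2}\cdots*_{E_m}V_m,
\]
where the $V_i$ are finite, $A\leq V_0$, $B\leq V_m$, and $A\cup B$ generates $G$. Let $X(G)$ be the Cayley graph and $\abs{g}$ the word length for these generators. Let $T$ be the Bass--Serre tree, whose vertices and edges are cosets, and let $\tau\subset T$ be the fundamental segment, with initial vertex $v_0$. The segment $g\tau$ contains a given vertex or edge exactly when $g$ belongs to that coset. If $g$ and $g'$ are adjacent in $X(G)$, then $g\tau$ and $g'\tau$ share an endpoint.

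Let $E$ be an edge group, with adjacent vertex groups $V,V'$. Choose subgroups $E\leq U\leq V$ and $E\leq U'\leq V'$, and a finite quotient $W$ of $U*_EU'$ in which $U$ and $U'$ embed. The corresponding \textbf{fold} replaces
\[
V*_EV'=V*_U(U*_EU')*_{U'}V'\qquad\text{by}\qquad V*_UW*_{U'}V'.
\]
In the language of~\cite{Dun98}, this combines a subdivision, folds and a vertex morphism. The result is a chain $G'=G/K$ in which all the old vertex groups embed. So $K$ acts freely on $T$.

Let $\overline T=K\backslash T$, a graph whose vertices and edges are the cosets in $G'$ of the old vertex and edge groups. The edges $wE$ with $w\in W$ form a connected subgraph $Y$, with vertex set $W/U\sqcup W/U'$. We call the translates of $Y$ \emph{blocks}. Replacing every block by a cone on its vertex set turns $\overline T$ into the Bass--Serre tree of $G'$. This has two consequences.
\begin{itemize}
\item[(B1)] When the edges of a block are deleted from $\overline T$, its vertices lie in distinct components.
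\item[(B2)] Every cycle in $\overline T$ lies in a block.
\end{itemize}

\begin{definition}
Let $L\geq100$. The fold has \textbf{scale $L$} if all elements of $E$ have length at most $L/100$ in $G$, and $Y$ is a subdivision of a simple graph $Y_0$ with the following property. Call a subdivided edge of $Y_0$ an \emph{arc}. Then the first and last edges of any lift of an arc to $T$ are cosets at distance at least $L$ in $X(G)$.
\end{definition}

\begin{proposition}\label{prop:fold}
Let $G\to G'$ be a fold of scale $L$.
\begin{enumerate}
\item Edges of $Y$ incident to different vertices of $Y_0$ are cosets at distance at least $L$ in $X(G')$.
\item From any finite subgraph $\Gamma\subset X(G')$ one can delete at most $3\abs{\Gamma}/L$ vertices so that every remaining component is isomorphic to a subgraph of $X(G)$.
\end{enumerate}
\end{proposition}

For (2) we delete equally spaced spheres, a device familiar from separator theorems for planar graphs; compare~\cite{LT}.

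\begin{proof}
Let $\bar\tau$ be the image of $\tau$ in $\overline T$. The \emph{shadow} of a subgraph $\Gamma\subset X(G')$ is the union of the segments $g\bar\tau$ with $g\in V\Gamma$. It is connected if $\Gamma$ is.

If the shadow is a tree, then $\Gamma$ lifts to $X(G)$. Indeed, lift the shadow to $T$. Each $g\bar\tau$ lifts to $\tilde g\tau$ for a unique preimage $\tilde g$ of $g$. If $h=gs$ with $s\in A$, then $\tilde hv_0=\tilde gv_0=\tilde gsv_0$, so $\tilde h=\tilde gs$ because $K$ acts freely. The case $s\in B$ is the same, using the other end of $\tau$.

Divide each block into arcs by choosing a translation from $Y$ to it. Every arc has at least two edges. We call its first and last edges its \emph{doors}, and regard them also as subsets of $G'$. By (B1), deleting the two doors cuts off a component of $\overline T$ containing the interior vertices of the arc. The \emph{corridor} of the arc is the set of $g\in G'$ whose shadow lies in this component. A path in $X(G')$ can enter the corridor only from one of the doors, and different arcs of one block have disjoint corridors and disjoint doors. A \emph{crossing} of the arc is a path from one door to the other whose interior vertices lie in the corridor. By (B1), its shadow contains the whole arc.

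Fix a block, and label each of its doors by the vertex of $Y_0$ to which it is incident. Deleting all these doors from $\overline T$ leaves one component for each vertex of $Y_0$ and one for each arc. Consider a path in $X(G')$ between two of these doors, with no interior vertex in any of them. Its shadow joins the two doors through one component. So either the path is a crossing or the two doors have the same label.

Now suppose that $\Gamma$ is connected and its shadow contains a cycle. By (B2) this cycle lies in a block, and as $Y_0$ is simple, $\Gamma$ meets doors of this block with three different labels. By the previous paragraph,
\begin{equation}\label{eq:two}
\Gamma\text{ contains crossings of two different arcs of one block.}
\end{equation}

A shortest crossing, over all arcs of all blocks, cannot satisfy \eqref{eq:two}. So its shadow is a tree, and it lifts to a path in $X(G)$ between the first and last edges of a lifted arc. Hence every crossing has length at least $L$. A path between doors with different labels contains a crossing, so (1) follows.

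For (2), let $\Gamma$ again be connected with a cycle in its shadow. By \eqref{eq:two} it contains a crossing $\gamma$ of an arc whose corridor $\Omega$ does not contain the identity. Let $F,F'$ be the doors. In the subgraph induced on $F\cup\Omega\cup F'$ they are at distance at least $L$, so some $x\in\gamma\cap\Omega$ is at distance at least $\lfloor L/2\rfloor$ from both in this subgraph. A geodesic from $1$ to $x$ stays in $\Omega$ after its last vertex $y$ in $F\cup F'$, so $\abs{x}\geq\abs{y}+\lfloor L/2\rfloor$. One endpoint of $\gamma$ is within $L/100$ of $y$. Thus word length varies along $\gamma$ by at least $\lfloor L/2\rfloor-L/100\geq\lceil L/3\rceil$, and so takes every value modulo $\lceil L/3\rceil$.

Given any finite subgraph, delete the vertices whose lengths lie in the least frequent residue class modulo $\lceil L/3\rceil$. The shadow of each remaining component is then a tree, so the component lifts.
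\end{proof}

Our basic example is a \textbf{ring fold}. Here $E$ has index two in both $U$ and $U'$, so that $(U*_EU')/E$ is infinite dihedral, and $W/E$ is its dihedral quotient of order $8M$. Choose $a\in U\setminus E$ and $b\in U'\setminus E$. The graph $Y$ is a cycle, which we view as a subdivided square with corners $(ab)^{iM}U$, $0\leq i\leq3$. The first and last edges of a lifted arc are contained in $hU$ and $h(ab)^MU$ for some $h\in G$. So the fold has scale $L\geq100$ provided that, in $G$,
\begin{equation}\label{eq:ring}
\abs{g}\leq L/100\ \text{ for all }g\in U\cup U',\qquad\text{and}\qquad\abs{(ab)^M}\geq2L.
\end{equation}
Since $ab$ has infinite order in $G$, the second condition holds for all large $M$.

A proper subgroup of a finite $2$-group always has index two in a larger subgroup, so we will keep all vertex groups $2$-groups. The following standard fact makes this possible.

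\begin{lemma}\label{lem:two}
Let $G$ be the fundamental group of a finite graph of finite $2$-groups. If some homomorphism from $G$ to a finite $2$-group is injective on the edge groups, then some such homomorphism is injective on the vertex groups.
\end{lemma}

\begin{proof}
The kernel $N$ of the given homomorphism is a free product of a free group and finitely many finite $2$-groups. The kernel of the map from $N$ onto the direct product of these finite factors is torsion-free. It has finitely many conjugates in $G$, each normal and of $2$-power index in $N$. Their intersection is a torsion-free normal subgroup of $2$-power index in $G$.
\end{proof}

\section{Groups with prescribed separation}\label{sec:prescribed}

We now construct the groups described in the introduction.

\begin{varthm}[Theorem~\ref{thm:prescribed}.]
Let $\rho:[1,\infty)\to[1,\infty)$ be unbounded and non-decreasing, and suppose that $\rho(x)/x^\alpha$ is non-increasing for some $\alpha\in(0,1)$. Then there is a one-ended finitely generated group $G$, which is a limit of virtually free groups, with $\sep_G(n)\simeq\rho(n)$.
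\end{varthm}

We deduce this from the following proposition, whose proof occupies the rest of the section.

\begin{proposition}\label{prop:main}
Let $r\geq2$ be an integer and $q=2^{r+1}$. Let $L_0\geq100$ and $L_{k+1}\geq10^4rL_k$ for all $k$. Then there are a one-ended limit of virtually free groups $G$, a Cayley graph $X$ of $G$, and a constant $c_r$, such that for all $k,n\geq1$
\[
\sep_X(n)\leq c_rq^k+\frac{10n}{L_k}\qquad\text{and}\qquad\sep_X(\lfloor3q^kL_k\rfloor)\geq\frac{q^{k-1}}6.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Choose $r\geq2$ with $q^{1/\alpha-1}\geq10^4r$. The hypotheses force $\rho$ to be continuous, so there are real numbers $100=n_0<n_1<\cdots$ with $\rho(n_k)=q^k\rho(100)$. As $\rho(x)/x^\alpha$ is non-increasing, $n_{k+1}\geq q^{1/\alpha}n_k$. So Proposition~\ref{prop:main} applies to $L_k=n_k/q^k$. For $k\geq1$ and $n_k\leq n\leq n_{k+1}$, it gives $\sep_X(n)\leq(c_r+10)q^{k+1}$ and $\sep_X(3n)\geq q^{k-1}/6$, while $q^k\leq\rho(n)/\rho(100)\leq q^{k+1}$.
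\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
The function
\[
\rho(x)=\inf_{n\geq1}f(n)\max\{1,\sqrt{x/n}\}
\]
satisfies the hypotheses of Theorem~\ref{thm:prescribed} with $\alpha=1/2$, and $\rho(n)\leq f(n)$.
\end{proof}

\subsection*{The folding sequence}
We need one auxiliary finite $2$-group. Let $N$ be generated by involutions $x_1,\ldots,x_r,y_1,\ldots,y_r$, subject to the relations that the $x_i$ commute, the $y_j$ commute, and all $[x_i,y_j]$ are central. This is the group of block upper unitriangular matrices over $\mathbb F_2$ with block sizes $r,1,r$. Let $D=N\rtimes\gen z$, where the involution $z$ exchanges $x_i$ and $y_i$, and let $R=\gen{x_1,\ldots,x_r}\cong(\Z/2)^r$. Then:
\begin{itemize}
\item $D$ is a quotient of $R*\gen z$, and $R\cap zRz=1$;
\item killing $z$ retracts $D$ onto $R$, and killing $R$ retracts $D$ onto $\gen z$;
\item the $r^2\geq r+2$ commutators $[x_i,zx_jz]$ are a basis of an elementary abelian group which centralises $R$ and meets it trivially.
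\end{itemize}

We build chains $G_0\to G_1\to\cdots$ whose vertex groups are $2$-groups. Put $s_k=2\abs Dq^k$. A vertex of the chain $G_k$ is \emph{small} if its group has order at most $s_k$. It is a \emph{ring} if it has two incident edges, and its group $V$ has a normal subgroup $Z$ of order at most $s_k$ such that the two edge groups have images of order two in $V/Z$ which together generate $V/Z$.

One edge of $G_k$ is called \emph{active}. Its group $C_k$ is elementary abelian of order $q^k$. The group at one of its endpoints contains $C_k\times P_k$, where $P_k\cong(\Z/2)^{r+2}$, and the group at the other contains $C_k\times\gen{b_k}$, where $b_k$ is an involution. We maintain three conditions.
\begin{itemize}
\item[(I1)] All elements of $C_k\times P_k$ and $C_k\times\gen{b_k}$ have length at most $L_k/100$.
\item[(I2)] Every vertex is small or a ring, and both endpoints of the active edge are small.
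\item[(I3)] There is a homomorphism $\theta_k$ from $G_k$ to a finite $2$-group which is injective on vertex groups, and $\theta_k(b_k)$ commutes with $\theta_k(P_k)$.
\end{itemize}

Start with $G_0=A*B$, where $A=P_0$, $B=\gen{b_0}$ and $C_0=1$. We pass from $G_k$ to $G_{k+1}$ in three steps. The first serves only to make the limit one-ended. The second produces an involution of length comparable to $L_k$, and the third uses it to produce $P_{k+1}$.

\smallskip
\textbf{Step 1.} Choose an inactive edge whose group $E$ has least order. If there is no inactive edge, or if an endpoint of the chosen edge is not small, do nothing. Otherwise, if $E$ equals one of the adjacent vertex groups, contract the edge; this does not change the group.

In the remaining case, choose subgroups $U,U'$ of the adjacent vertex groups containing $E$ with index two, and elements $u\in U\setminus E$, $u'\in U'\setminus E$. Let $M$ be a power of two with $\theta_k(uu')^{4M}=1$. Let $W$ be the image of $U*_EU'$ in the product of $\theta_k(G_k)$ and the dihedral quotient of $(U*_EU')/E$ of order $8M$. The kernel of the map to this dihedral group is $E\gen{(uu')^{4M}}$, whose image in $W$ is $E$. So $W$ is a $2$-group which defines a ring fold, and $\theta_k$ factors through this fold. Perform it, taking $M$ so large that \eqref{eq:ring} holds for some $L\geq L_k$.

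\smallskip
\textbf{Step 2.} Write $P_k=\gen a\times R\times\gen{b_{k+1}}$ and $b=b_k$. Let $M$ now be the least power of two with $\abs{(ab)^M}\geq2L_k$ in the current group. Then $M\geq2$ by (I1), and $\abs{(ab)^M}<4L_k$ by minimality. Let $\Delta=\gen{a,b\mid a^2,b^2,(ab)^{4M}}$, and fold the active edge using
\[
U=C_k\times\gen a,\qquad U'=C_k\times\gen b,\qquad W=C_k\times\Delta.
\]
This is a ring fold of scale $L_k$. Put $z=(ab)^{2M}$, the central involution of $\Delta$, and $E=C_k\times\gen a$. Using Proposition~\ref{prop:fold}(1), in the new group we have
\begin{equation}\label{eq:z}
\abs z\leq8L_k\qquad\text{and}\qquad d(E,zE)\geq L_k.
\end{equation}

\smallskip
\textbf{Step 3.} Fold the new edge with group $E=C_k\times\gen a$, using
\[
U=E\times R,\qquad U'=E\times\gen z,\qquad W=E\times D.
\]
Here $Y$ is a subdivision of the graph $Y_0$ on $D/R$ which has an edge from $gR$ to $gzR$ for each coset $g\gen z$. This graph is simple because $R\cap zRz=1$. A lifted arc consists of two edges $hE$ and $hzE$, so by \eqref{eq:z} this fold also has scale $L_k$.

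\smallskip
The result is $G_{k+1}$. The old active edge $V*_{C_k}V'$ has been replaced by
\[
V*_{E\times R}(E\times D)*_{E\times\gen z}(C_k\times\Delta)*_{C_k\times\gen b}V'.
\]
The first of these edges becomes active, so that
\[
C_{k+1}=C_k\times Q_k,\qquad\text{where }Q_k=\gen a\times R\leq P_k.
\]
The group $V$ contains $C_{k+1}\times\gen{b_{k+1}}=C_k\times P_k$. Let $P_{k+1}\leq D$ be generated by $r+2$ of the commutators $[x_i,zx_jz]$. Then $E\times D$ contains $C_{k+1}\times P_{k+1}$.

\begin{lemma}
The chain $G_{k+1}$ satisfies (I1)--(I3).
\end{lemma}

\begin{proof}
Lengths do not increase in quotients. By \eqref{eq:z}, each commutator has length at most $33L_k$. So the elements in (I1) have length at most $L_k/100+33(r+2)L_k\leq L_{k+1}/100$.

For (I2), we have altered only edges with small endpoints, so old vertices which are not small remain rings. Step 1 creates at most one vertex, which is small or a ring. The group $E\times D$ has order $s_k$, and $C_k\times\Delta$ is a ring with $Z=C_k\times\gen z$.

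For (I3), let $J=(\gen a\times D)*_{\gen{a,z}}\Delta$. Killing $R$ gives a map $J\to\Delta$ which is injective on the edge group. By Lemma~\ref{lem:two}, both factors embed in some finite $2$-group quotient of $J$. There is also a map $J\to\gen a\times R\times\gen b$ killing $z$. Let $\bar J$ be the image of $J$ in the product of these two quotients.

Let $\widehat G$ be the chain obtained by performing Step 1 and then folding the active edge using
\[
U=C_k\times P_k,\qquad U'=C_k\times\gen b,\qquad W=C_k\times\gen{b_{k+1}}\times\bar J.
\]
This $W$ maps onto $C_k\times P_k\times\gen b$, so $\theta_k$ factors through $\widehat G$ by (I3) for $G_k$. The induced map is injective on edge groups, since they lie in vertex groups of $G_k$. By Lemma~\ref{lem:two}, some map from $\widehat G$ to a finite $2$-group is injective on vertex groups. Let $\theta_{k+1}$ be its composite with the natural map $G_{k+1}\to\widehat G$. The latter embeds $E\times D$ and $C_k\times\Delta$ in $C_k\times\bar J$, which commutes with $b_{k+1}$. So $\theta_{k+1}$ is as required.
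\end{proof}

Let $G$ be the direct limit of the $G_k$, and $X$ its Cayley graph with respect to $A\cup B$, which has degree at most $2q$. Each vertex group of $G_k$ embeds in a vertex group of $G_{k+1}$, and hence in $G$. So $G$ is an infinite limit of virtually free groups. Proposition~\ref{prop:main} now follows from three lemmas, with $c_r=8\abs D$.

\subsection*{Ends and separation of the limit}

\begin{lemma}\label{lem:ends}
The group $G$ is one-ended.
\end{lemma}

\begin{proof}
Each of our folds replaces an edge by two edges with strictly larger groups. So the least order of an edge group of $G_k$ is non-decreasing in $k$. Suppose it is eventually equal to $\mu$. No further edges of order $\mu$ are then created, so eventually the set of these edges is constant, and they are all inactive. From then on Step 1 does nothing, since otherwise it would remove one of them. Hence the groups at their endpoints never change. As $s_k\to\infty$, these endpoints eventually become small, and then Step 1 does remove one of the edges. This contradiction shows that the least order tends to infinity.

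If $G$ had more than one end, it would act on a tree as in Stallings' theorem. Choose $k$ so that every edge group of $G_k$ is too large to fix an edge of this tree. Each vertex group $V_i$ of $G_k$ fixes a vertex $u_i$. As $E_i$ fixes $u_{i-1}$ and $u_i$ but no edge, all the $u_i$ coincide. So $G$ has a global fixed point, a contradiction.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $k$ and $n$, we have $\sep_X(n)\leq4s_k+10n/L_k$.
\end{lemma}

\begin{proof}
A subgraph of $X$ with at most $n$ vertices lifts to $X(G_m)$ for some $m\geq k$. Each map $G_j\to G_{j+1}$ consists of at most three folds, each of scale at least $L_j$. Apply Proposition~\ref{prop:fold}(2) to these folds in reverse order, treating components separately. After deleting at most $\sum_{j\geq k}9n/L_j\leq10n/L_k$ vertices, every component is isomorphic to a subgraph of $X(G_k)$. Only the largest component may still need cutting, so it suffices to show that $\cut(\Gamma)\leq4s_k$ for every finite $\Gamma\subset X(G_k)$.

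For each $g\in V\Gamma$, place a unit mass at the vertex $gv_0$ of the Bass--Serre tree $T$ of $G_k$. Choose a vertex $v$ such that each component of $T-v$ has at most half of the mass. After translating, $v$ is the coset $V_i$. If it is small, delete $V_i$ from $\Gamma$. For each remaining component, the segments $g\tau$ all lie in one component of $T-v$, so we are done.

Otherwise $v$ is a ring. The graph with edge set $V_i/Z$ and vertex set $V_i/E_iZ\sqcup V_i/E_{i+1}Z$ is a cycle. Each component of $T-v$ is attached to $v$ by an edge $hE_i$ or $hE_{i+1}$ with $h\in V_i$, and so determines a vertex of this cycle. The two endpoints of $g\tau$ determine the same vertex if $g\notin V_i$, and the two ends of the edge $gZ$ if $g\in V_i$.

Transfer the mass to the cycle, and choose vertices $y,y'$ so that each complementary arc has at most half of it. Delete from $\Gamma$ the cosets of $Z$ incident to $y$ or $y'$; there are at most four. A remaining component lies either over one complementary arc, or over $y$ or $y'$. In the second case it avoids $V_i$, so it lies over one component of $T-v$. In both cases it has at most $\abs\Gamma/2$ vertices.
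\end{proof}

For the lower bound we use the standard method of joining all pairs of vertices by paths which seldom overlap; compare~\cite{HMT}.

\begin{lemma}\label{lem:lower}
For each $k\geq1$ there is a subgraph $\Gamma\subset X$ with $\abs\Gamma\leq3q^kL_k$ and $\cut(\Gamma)\geq q^{k-1}/6$.
\end{lemma}

\begin{proof}
Let $C=C_k=Q_0\times\cdots\times Q_{k-1}$, viewed as a vector space over $\mathbb F_2$, and consider the Schreier graph $C\backslash X$. A closed walk at $Cx$ labelled by a word $w$ has \emph{holonomy} $xwx^{-1}\in C$. As $C$ is abelian, this depends neither on the representative $x$ nor on the starting point of the walk, and holonomies add when one closed walk is inserted into another.

The subgroup $H_j=\gen{P_j,b_j}$ of $G$ centralises $C_j$. It contains $H_{j+1}$, and hence every $Q_i$ with $i\geq j$, so it is infinite. By (I1) it is generated by elements of length at most $L_j/100$. So for each $j<k$ we can choose $h_j\in H_{j+1}$ with
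\[
L_{j+1}\leq d(C,h_j)\leq2L_{j+1}.
\]
For each of the $r+1$ elements $u$ of a basis of $Q_j$, take a geodesic from $h_j$ to $h_ju=uh_j$. It projects to a closed walk at $Ch_j$, of length at most $L_j/100$ and with holonomy $u$. Along this walk the distance to the base vertex $C$ lies in $[L_{j+1}/2,3L_{j+1}]$, so walks with different values of $j$ are disjoint.

Let $\overline\Gamma$ be the union of these walks and of geodesics from $C$ to the vertices $Ch_j$. It is connected, and
\[
\abs{\overline\Gamma}\leq1+\sum_{j<k}\Big(2L_{j+1}+\frac{(r+1)L_j}{100}\Big)\leq3L_k.
\]
Its preimage $\Gamma\subset X$ therefore has at most $3q^kL_k$ vertices.

The holonomies of our walks form a basis of $C$. Each walk decomposes into simple closed walks, and its holonomy is the sum of theirs. By multilinearity of the determinant, we can select one simple closed walk from each so that the selected holonomies still form a basis. Every vertex lies on at most $r+1$ selected walks.

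Given $x,x'\in V\Gamma$, form a walk in $\overline\Gamma$ as follows. Starting at $Cx$, go once around a spanning tree, using each of its edges twice. Make a detour around some of the selected walks when they are first met. Finally, follow the tree from $Cx$ to $Cx'$. Since the holonomies span $C$, we can choose the detours so that the lift starting at $x$ ends at $x'$. Call this lift $\gamma(x,x')$. It meets each coset $Cg$ at most $(2q+1)+(r+1)+1\leq3q$ times.

The group $C$ acts freely on ordered pairs of vertices, so we may choose these paths $C$-equivariantly. A given vertex then lies on at most $3q$ of the $q^k$ paths in each orbit, and so on at most $3q^{1-k}\abs\Gamma^2$ paths in all. If deleting a set $\Sigma$ leaves components with at most $\abs\Gamma/2$ vertices, then at most half of all ordered pairs lie in a common component. So $\Sigma$ meets at least $\abs\Gamma^2/2$ of the paths, and $\abs\Sigma\geq q^{k-1}/6$.
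\end{proof}

This completes the proof of Proposition~\ref{prop:main}, and of Theorem~\ref{thm:prescribed}.

\begin{remark}\label{rem:inaccessible}
If Step 1 is omitted, Lemmas~\ref{lem:upper} and~\ref{lem:lower} are unchanged, and inactive edges are never altered. For each $k$, the limit $G$ then has the decomposition obtained from $G_k$ by replacing the active edge and its endpoints by a single vertex with infinite group. After contracting the two outermost edges, each edge group is finite and proper in both adjacent vertex groups. The number of edges is unbounded, so $G$ is inaccessible (see~\cite[\S IV.7]{DD}). Thus every function in Theorem~\ref{thm:prescribed} is also the separation profile of an inaccessible group.
\end{remark}

\end{document}
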